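\documentclass[12pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calM}{\mathcal{M}}

\begin{document}

\title{On infinite polynomial configurations in fractal sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a gauge function $h$ of dimension one, we construct integers
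$N_1<N_2<\cdots$ such that every compact subset of $\R$ of positive
Hausdorff $h$-measure contains, for almost every $t\in(0,1)$,
an infinite pattern
\begin{align*}
(x,\ x+yt^{N_1},\ x+yt^{N_2},\ \dots),\qquad x\in\R,\ y>0.
\end{align*}
In sets of positive Lebesgue measure, the pattern occurs for all $t$
outside a set of Hausdorff dimension zero. We also show that the
Erd\H{o}s similarity conjecture becomes false when affine maps are
replaced by M\"obius maps.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

This article concerns infinite point configurations that large subsets
of the real line cannot avoid. A set of positive Lebesgue measure nearly
fills some interval, so it contains a similar copy $x+yA$, $y\neq0$,
of each finite set $A$. Erd\H{o}s~\cite{Erdos} conjectured that no
infinite set $A$ has this property. Falconer~\cite{Falconer} and
Eigen~\cite{Eigen} confirmed this for sequences $a_j\downarrow0$ with
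$a_{j+1}/a_j\to1$, and Bourgain~\cite{Bourgain87} for sums of three
infinite sets. Kolountzakis~\cite{Kol} showed that, for every infinite
$A$, some set of positive measure contains no translate of $yA$ for
almost every $y$. Recent work~\cite{BGY,Toral} covers further sets, and
in some cases avoids all their polynomial or analytic images at once.
As far as we know, the conjecture is open for very rapidly decaying
sequences.

For null sets, finite configurations are already delicate.
Keleti~\cite{Keleti} showed that similar copies of any given triple can
be avoided in dimension one. \L{}aba and Pramanik~\cite{LP} and Chan,
\L{}aba and Pramanik~\cite{CLP} recovered linear patterns from ball and
Fourier decay conditions on a measure. Under such conditions, Henriot,
\L{}aba and Pramanik~\cite{HLP} found patterns
\begin{align}
\label{eq:pattern}
(x,\ x+\varphi_1(u),\ \dots,\ x+\varphi_k(u)),\qquad u\in\R^m,
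\end{align}
in which one shift has a polynomial term, and suggested that some
nonlinear patterns might need no Fourier decay. Many further nonlinear
patterns have since been found, often without it;
see~\cite{FGP,KOS,BP,Zhu,Hong,KO,CLS}. All of these patterns are finite.

The closest positive result for infinite configurations that we know of
allows an infinite-dimensional family of maps.

\begin{theorem}[Feng, Lai and Xiong~\cite{FLX}]
Let $a_j\downarrow0$ with $\limsup a_{j+1}/a_j<1$. Every measurable
subset of $\R$ of positive measure contains a bi-Lipschitz image of
$\{a_j\}$.
\end{theorem}

A bi-Lipschitz map supplies a new degree of freedom for each point.
We show that finitely many degrees of freedom suffice: we take
$k=\infty$ and $m=2$ in~\eqref{eq:pattern}, with monomial shifts.
The following terminology is used in our statements.

\begin{definition}
A \emph{gauge of dimension one} is a continuous increasing function
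$h:[0,\infty)\to[0,\infty)$ with $\log h(r)/\log r\to1$ as $r\to0$.
We write $\calH^h$ for its Hausdorff measure. A statement holds for
\emph{sufficiently sparse} sequences of positive integers if there are
functions $\Theta_k$ such that it holds whenever
$N_{k+1}\geq\Theta_k(N_1,\dots,N_k)$ for all $k\geq1$.
\end{definition}

\begin{theorem}
\label{thm:fractal}
Let $h$ be a gauge of dimension one, and let $(N_j)$ be sufficiently
sparse in terms of $h$. Suppose that $E\subset\R$ is compact and
$\calH^h(E)>0$. Then for almost every $t\in(0,1)$ there exist $x\in E$
and $y>0$ such that
\begin{align}
\label{eq:main}
x+yt^{N_j}\in E\qquad\text{for all } j\geq1.
\end{align}
\end{theorem}

For example, $h(r)$ may equal $r\exp(\sqrt{\log(1/r)})$ near zero, so
that many null sets are covered. No Fourier decay is assumed, and the
exponents do not depend on $E$. They must depend on $h$: we show in
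Appendix~\ref{sec:avoid} that for any $(N_j)$ some compact set of
Hausdorff dimension one avoids~\eqref{eq:main} for all $t$. In
particular, no condition of the form $\dim_\calH E>1-c$ can suffice.
Nor can the exceptional set of $t$ be removed when $h(r)/r\to\infty$,
since by Yavicoli~\cite{Yavicoli} a set of positive $\calH^h$ measure
may avoid any prescribed triple.

For sets of positive measure the exceptional set is much smaller.

\begin{theorem}
\label{thm:measure}
Let $(N_j)$ be sufficiently sparse. For every measurable $E\subset\R$
of positive Lebesgue measure, the set of $t\in(0,1)$ such that $E$
contains no similar copy of $\{t^{N_j}:j\geq1\}$ has Hausdorff
dimension zero.
\end{theorem}

The same argument answers the question of Erd\H{o}s for the projective
group, in the direction opposite to his conjecture.

\begin{theorem}
\label{thm:mobius}
Every infinite subset of $\R$ has an infinite subset $A$ with the
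following property. For every measurable $E\subset\R$ of positive
Lebesgue measure there is a real M\"obius map
$g(z)=(az+b)/(cz+d)$, $ad-bc\neq0$, such that $g(A)\subset E$.
\end{theorem}

These theorems do not settle the conjecture itself, which allows $E$ to
be chosen after $t$. They show that sets avoiding $\{t^{N_j}\}$, if they
exist, must be tailored to $t$ very precisely. Moreover,
``dimension zero'' in Theorem~\ref{thm:measure} cannot be replaced by
``countable'' without disproving the conjecture. Indeed, suppose that it
holds. Rescaling near density points and intersecting, we get a compact
set of positive measure for which every rational $t$ is exceptional.
The exceptional set of a compact set is a $G_\delta$, so it is then
uncountable.

Our proof adds the points of the configuration one at a time. Each step
rests on a smoothing inequality that remains uniform as the new point
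approaches $x$. We obtain it by the degree lowering method of
Peluse~\cite{Peluse} and Peluse and Prendiville~\cite{PP}; smoothing
inequalities for finite polynomial patterns over the reals were derived
by this method in~\cite{KMPW,KMPWW,Hong}. We also borrow the use of
orthogonality between separated scales from Bourgain~\cite{Bourgain86},
the use of entropy to find scales at which a measure is flat from
Hochman~\cite{Hochman}, and the passage to an interval of nearly maximal
density from Kuca, Orponen and Sahlsten~\cite{KOS}. The argument is
outlined in Section~\ref{sec:scheme}.

\section{Notation}
\label{sec:notation}

We identify $\T=\R/\Z$ with $[0,1)$, and functions on $\T$ with periodic
functions on $\R$. All functions are Borel, and a function is
\emph{$1$-bounded} if its modulus is at most $1$. We write
$e(x)=e^{2\pi ix}$, $|\xi|=\max_j|\xi_j|$ for $\xi\in\Z^k$, and
\begin{align*}
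\|f\|_*=\sup_{\xi\in\Z}\frac{|\wh f(\xi)|}{1+|\xi|}.
\end{align*}
An interval of \emph{generation} $n$ has the form
$[i2^{-n},(i+1)2^{-n})$, and $\E_n$ denotes averaging over these
intervals. For a measure $\mu$, the function $\mu_n=\E_n\mu$ equals
$2^n\mu(I)$ on each such interval $I$.

We record two elementary facts. Let $|f|\leq B$ and
$0<\gamma\leq\frac14$. If $\E_lf=0$, then for every interval $J$,
\begin{align}
\label{eq:cancel}
\|f\|_*\leq2\pi B2^{-l},\qquad
\Big|\int_Jf(x+y\gamma)\dd y\Big|\leq2B2^{-l}\gamma^{-1}.
\end{align}
If $\E_lf=f$, then $y\mapsto f(x+y\gamma)$ has at most
$\gamma2^l+1$ jumps in $[1,2]$. Summing over the jumps crossed as $x$
moves to $x'$ gives
\begin{align}
\label{eq:lip}
\int_1^2|f(x+y\gamma)-f(x'+y\gamma)|\dd y
\leq2B(2^l+\gamma^{-1})|x-x'|.
\end{align}

\section{Broad scheme}
\label{sec:scheme}

Here we state the main intermediate propositions and deduce
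Theorem~\ref{thm:fractal} from them. We treat two families of patterns
$x+y\gamma_j(t)$, $y\in[1,2]$. When $k$ points have been placed, the
parameter $t$ ranges over an interval $T_k$. In the \emph{monomial case},
\begin{align*}
\gamma_j(t)=\tfrac14t^{N_j},\qquad N_{j+1}\geq2N_j,\qquad
T_k=\big[\tfrac1{k+2},1-\tfrac1{k+2}\big],
\end{align*}
and in the \emph{projective case},
\begin{align*}
\gamma_j(t)=\frac{a_j}{4(1+a_jt)},\qquad
0<a_{j+1}\leq\tfrac12a_j\leq\tfrac12,\qquad T_k=[0,1].
\end{align*}
The following definition isolates what we need from them.

\begin{definition}
\label{def:nondeg}
Let $(T,\nu)$ be a probability space with a finite partition into
measurable \emph{cells}, and let $K\geq1$. Functions
$\gamma_1,\dots,\gamma_{k+1}:T\to(0,\frac14]$ form a
\emph{$K$-non-degenerate system} if $\gamma_j-\gamma_{j+1}\geq1/K$ for
$1\leq j\leq k$, and
\begin{align}
\label{eq:sublevel}
\nu\big\{\,|\xi_1\gamma_1+\dots+\xi_k\gamma_k+\zeta\gamma_{k+1}|
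\leq|\xi|^{1/2}\big\}\leq K|\xi|^{-1/K}
\end{align}
for all $\xi\in\Z^k\smallsetminus\{0\}$ and all functions
$\zeta:T\to\R$ that are constant on cells.
\end{definition}

No lower bound on $\gamma_{k+1}$ is required. Given functions
$f_1,\dots,f_k$ on $\T$, and a family $g=(g_t)_{t\in T}$ of functions on
$\T$ depending only on the cell of $t$, we define the configuration
operator
\begin{align*}
\calA(f_1,\dots,f_k;g)(x,t)
=\int_1^2g_t\big(x+y\gamma_{k+1}(t)\big)
\prod_{j=1}^kf_j\big(x+y\gamma_j(t)\big)\dd y.
\end{align*}
Section~\ref{sec:smooth} is devoted to the following bound.

\begin{proposition}
\label{prop:smooth}
There is $\sigma=\sigma(k,K)\in(0,1]$ such that, for every
$K$-non-degenerate system and all $1$-bounded $f_j$ and $g_t$,
\begin{align*}
\int_T\int_\T|\calA(f_1,\dots,f_k;g)|\dd x\dd\nu
\leq2\min_{1\leq j\leq k}\|f_j\|_*^\sigma.
\end{align*}
\end{proposition}

In Section~\ref{sec:sublevel} we check that it applies to our families.

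\begin{proposition}
\label{prop:nondeg}
There is $K$, depending on $k$ and $\gamma_1,\dots,\gamma_k$ but not on
$\gamma_{k+1}$, such that $\gamma_1,\dots,\gamma_{k+1}$ is
$K$-non-degenerate on $(T_k,\nu)$ in both of the following situations.
\begin{itemize}
\item[(a)] We are in either case, there is a single cell, and
$\nu(J)\leq k|J|^{1/k}$ for all intervals $J$.
\item[(b)] We are in the monomial case, $\nu$ is normalized Lebesgue
measure, and the cells are the level sets of
$\lfloor\log_2(1/\gamma_{k+1})\rfloor$.
\end{itemize}
\end{proposition}

Now consider the monomial case, and fix a gauge $h$ of dimension one.
The sequence $\log^+(2^nh(2^{-n}))$ is $o(n)$, and so is its least
concave non-decreasing majorant. Hence there is a concave
non-decreasing function $\psi$ on $[0,\infty)$ with
\begin{align*}
\psi(0)=0,\qquad\psi(n)=o(n),\qquad
h(2^{-n})\lesssim_h2^{-n}e^{\psi(n)}.
\end{align*}
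Put $L(n)=2e^{\psi(n)}=2^{o(n)}$, and let $\calM$ be the class of
probability measures $\mu$ on $[0,1)$ with $\mu_n\leq L(n)$ for all
$n\geq0$. For $\mu\in\calM$, we equip $[0,1)\times T_k$ with the measure
$\dd\mu(x)\dd t$, and we write $\|\cdot\|_{(k)}$ for its $L^1$ norm.
Outside Section~\ref{sec:smooth}, implicit constants and the exponent
$\sigma$ may depend on $k$, $\gamma_1,\dots,\gamma_k$ and $h$, but never
on $\mu$ or $\gamma_{k+1}$.

We count configurations with base point $x$ by means of
\begin{align*}
Z_k^{l_1,\dots,l_k}(x,t)
=\int_1^2\prod_{j=1}^k\mu_{l_j}\big(x+y\gamma_j(t)\big)\dd y,
\qquad Z_k^l=Z_k^{l,\dots,l}.
\end{align*}
The next two propositions are proved in Section~\ref{sec:density}.

\begin{proposition}[Configuration density]
\label{prop:density}
For $\mu\in\calM$, the limit $Z_k=\lim_lZ_k^l$ exists almost everywhere
on $[0,1)\times T_k$. If $1\leq l\leq l_1,\dots,l_k\leq3l$, then
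\begin{align*}
\|Z_k^{l_1,\dots,l_k}-Z_k\|_{(k)}\lesssim2^{-\sigma l/2}.
\end{align*}
\end{proposition}

\begin{proposition}
\label{prop:start}
Let $E$ be compact with $\calH^h(E)>0$, and let $k\geq1$, $\eps>0$.
There is $\mu\in\calM$, supported on the image $E'$ of $E$ under an
increasing affine map, such that $\mu([0,\frac12))\geq\frac13$ and
$\|Z_k-1\|_{(k)}\leq\eps$.
\end{proposition}

The key step, carried out in Section~\ref{sec:step}, shows that one more
point can be added while losing very few pairs $(x,t)$.

\begin{proposition}
\label{prop:step}
Let $\eta\in(0,1)$, and let $N_{k+1}$ be large enough in terms of $\eta$,
$h$ and $N_1,\dots,N_k$. Then for every $\mu\in\calM$ we have
\begin{align*}
Z_{k+1}\geq\eta(Z_k-\eta)
\end{align*}
outside a subset of $[0,1)\times T_k$ of measure at most $6\eta$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:fractal}]
Define $c_1=\frac12$, $\eta_k=2^{-k}c_k$ and $c_{k+1}=\eta_kc_k/2$.
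We require that each $N_{k+1}$ satisfy Proposition~\ref{prop:step} with
$\eta=\eta_k$. This condition does not involve $E$.

Fix $k_0$, and take $\mu$ and $E'$ from Proposition~\ref{prop:start} with
$k=k_0$ and $\eps=2^{-k_0}$. Then $Z_{k_0}\geq c_{k_0}$ outside a set of
measure $2\cdot2^{-k_0}$. For $k\geq k_0$, the inequality $Z_k\geq c_k$
implies $Z_{k+1}\geq c_{k+1}$ outside a set of measure
$6\eta_k\leq3\cdot2^{-k}$. So all the $Z_k$ with $k\geq k_0$ are positive
outside a subset of $[0,1)\times T_{k_0}$ of measure $8\cdot2^{-k_0}$.
By Fubini, for all $t\in T_{k_0}$ outside a set of length
$24\cdot2^{-k_0}$, there is $x\in E'\cap[0,\frac12)$ with $Z_k(x,t)>0$
for all $k\geq k_0$.

Fix such a pair. The points $x+y\gamma_j(t)$ lie in $[0,1)$ for
$y\in[1,2]$. Since $Z_k^l(x,t)>0$ for large $l$, some $y$ puts the first
$k$ of them within $2^{-l}$ of $E'$. By compactness, the nested compact
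sets
\begin{align*}
\{y\in[1,2]:x+y\gamma_j(t)\in E'\text{ for }1\leq j\leq k\}
\end{align*}
are non-empty, and they have a common point. Thus~\eqref{eq:main} has a
solution in $E'$, and hence in $E$. We conclude by letting
$k_0\to\infty$.
\end{proof}

Theorems~\ref{thm:measure} and~\ref{thm:mobius} are proved in
Section~\ref{sec:measure}.

\section{Bounding the configuration operator}
\label{sec:smooth}

In this section we prove Proposition~\ref{prop:smooth}. All constants
depend only on $k$ and $K$, and $\delta$ lies in $(0,\frac12]$.
For a $1$-bounded function $F$ on $\T\times T$, put
\begin{align*}
\Lambda(f_1,\dots,f_k)
=\int_T\int_\T F(x,t)\,\calA(f_1,\dots,f_k;g)(x,t)\dd x\dd\nu(t).
\end{align*}

Let $\calC$ denote complex conjugation. We write
$\Delta_vf(z)=f(z+v)\overline{f(z)}$ for $v\in\T$, and
$\Delta_u=\Delta_{u_1}\cdots\Delta_{u_s}$ for $u\in\T^s$. The Gowers
norms are given by
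$\|f\|_{U^s}^{2^s}=\int_{\T^s}\int_\T\Delta_uf(z)\dd z\dd u$.
Suppose that $b_i$ is $1$-bounded and independent of $u_i$ for
$1\leq i\leq s$. Then $s$ applications of Cauchy--Schwarz give the box
inequality (see~\cite{KMPW})
\begin{align}
\label{eq:box}
\Big|\int_{\T^s}H(u)\prod_{i=1}^sb_i(u)\dd u\Big|^{2^s}
\leq\iint\prod_{\omega\in\{0,1\}^s}\calC^{s-|\omega|}H(u^\omega)
\dd u^0\dd u^1,
\end{align}
where $u^\omega=(u_1^{\omega_1},\dots,u_s^{\omega_s})$ and
$|\omega|=\sum\omega_i$. By H\"older's inequality it follows that, even
if the $b_i$ depend on $z$,
\begin{align}
\label{eq:box2}
\int_\T\Big|\int_{\T^s}f(z+u_1+\dots+u_s)\prod_{i=1}^sb_i\dd u\Big|\dd z
\leq\|f\|_{U^s}.
\end{align}

We first exploit the fact that the pattern is linear for fixed $t$.

\begin{proposition}
\label{prop:gowers}
If all functions are $1$-bounded and $|\Lambda(f_1,\dots,f_k)|\geq\delta$,
then $\|f_m\|_{U^{k+1}}\geq\delta^{O(1)}$ for $1\leq m\leq k$.
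\end{proposition}

\begin{proof}
Fix $t$ and put $s=k+1\geq2$. The integrand has the form
$f_m(x+y\gamma_m)\prod_{i=1}^sb_i(x+y\alpha_i)$, where the $\alpha_i$ are
$0$ and the $\gamma_j$ with $j\neq m$. Thus
$1/K\leq|\gamma_m-\alpha_i|\leq\frac14$. Let $0<\theta\leq1$. For
$v\in[0,\theta]^s$, replacing $(x,y)$ by
$(x-\sum\alpha_iv_i,\,y+\sum v_i)$ in the integrand changes the integral
over $\T\times[1,2]$ by at most $2s\theta$. Afterwards the $i$-th factor
is independent of $v_i$, and the argument of $f_m$ is
$x+y\gamma_m+\sum u_i$, where $u_i=(\gamma_m-\alpha_i)v_i$.

Average over $v$. Each $u_i$ is uniformly distributed on an arc of $\T$
of length at least $\theta/K$, and the indicator of that arc can be
absorbed in a factor independent of another variable. By~\eqref{eq:box2},
\begin{align*}
|\Lambda(f_1,\dots,f_k)|\leq2s\theta+(K/\theta)^s\|f_m\|_{U^s}.
\end{align*}
We take $\theta=\delta/4s$.
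\end{proof}

For $0\leq m\leq k$, let $S(m)$ be the following statement. If $F$, $g$
and $f_1,\dots,f_k$ are $1$-bounded, if $f_j(x)=e(\xi_jx)$ with
$\xi_j\in\Z$ for $j>m$, and if $|\Lambda(f_1,\dots,f_k)|\geq\delta$, then
$\|f_j\|_*\geq\delta^{O(1)}$ for all $j$. For a character, the conclusion
means that $|\xi_j|\leq\delta^{-O(1)}$.

\begin{proposition}
\label{prop:base}
The statement $S(0)$ holds.
\end{proposition}

\begin{proof}
We may assume that $\xi=(\xi_1,\dots,\xi_k)\neq0$. Cauchy--Schwarz and
Plancherel in $x$ give
\begin{align*}
|\Lambda|^2\leq\int_T\sum_{\zeta\in\Z}|\wh{g_t}(\zeta)|^2
\min\Big(1,\Big|\sum_{j\leq k}\xi_j\gamma_j+\zeta\gamma_{k+1}\Big|^{-2}
\Big)\dd\nu.
\end{align*}
On each cell, the weights $|\wh{g_t}(\zeta)|^2$ are constant and have sum
at most $1$. We may therefore replace the sum over $\zeta$ by a supremum,
taken separately on each cell after integration.
By~\eqref{eq:sublevel}, $\delta^2\leq K|\xi|^{-1/K}+|\xi|^{-1}$.
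\end{proof}

For the inductive step, fix $1\leq m\leq k$ and functions as in $S(m)$.
We have $\Lambda(f_1,\dots,f_k)=\int f_mD$, where
$D=\int_T\int_1^2D_{y,t}\dd y\dd\nu$ and
\begin{align*}
D_{y,t}(z)=F(z-y\gamma_m,t)\,g_t\big(z+y(\gamma_{k+1}-\gamma_m)\big)
\prod_{j\leq k,\ j\neq m}f_j\big(z+y(\gamma_j-\gamma_m)\big).
\end{align*}

\begin{proposition}[Degree lowering]
\label{prop:lower}
Assume $S(m-1)$. Let $\kappa$ be a real measure on $\T$ of total
variation $1$, and let $D'=D*\kappa$. If $1\leq s\leq k-1$ and
$\|D'\|_{U^{s+2}}\geq\delta$, then $\|D'\|_{U^{s+1}}\geq\delta^{O(1)}$.
\end{proposition}

\begin{proof}
We have $\|D'\|_{U^{s+2}}^{2^{s+2}}=\int_{\T^s}\|\Delta_uD'\|_{U^2}^4\dd u$,
and $\|f\|_{U^2}^4\leq\sup|\wh f|^2$ for $1$-bounded $f$. So there are a
set $\Omega\subset\T^s$ of measure at least $\delta^{O(1)}$ and a
measurable function $\phi:\T^s\to\Z$ such that
\begin{align}
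\label{eq:large}
|\wh{\Delta_uD'}(\phi(u))|\geq\delta^{O(1)}\qquad(u\in\Omega).
\end{align}
For a suitable $1$-bounded function $c$ supported on $\Omega$, we get
\begin{align*}
\int_\T\int_{\T^s}c(u)e(-\phi(u)z)\Delta_uD'(z)\dd u\dd z
\geq\delta^{O(1)}.
\end{align*}
Every factor of $\Delta_uD'(z)$ other than $D'(z+u_1+\dots+u_s)$ is
independent of some $u_i$. We expand this one factor as an average of
the functions $\pm D_{y,t}(\,\cdot-\tau)$, with $\tau$ distributed
according to $|\kappa|$. We apply~\eqref{eq:box} for fixed
$(z,y,t,\tau)$, and then H\"older's inequality in these variables. The
signs cancel, and translating $z$ by $\tau-\sum u_i^0$ only introduces a
unimodular factor independent of $(z,y,t)$. With $v=u^1-u^0$ and
$\phi^\square=\sum_\omega(-1)^{s-|\omega|}\phi(u^\omega)$, we obtain
\begin{align*}
\iint_{u^\omega\in\Omega\ \forall\omega}
\Big|\int_T\int_1^2\int_\T\Delta_vD_{y,t}(z)\,e(-\phi^\square z)
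\dd z\dd y\dd\nu\Big|\dd u^0\dd u^1\geq\delta^{O(1)}.
\end{align*}

For $j>m$, the function $\Delta_vf_j$ is a unimodular constant. The inner
expression is therefore
\begin{align*}
\big|\Lambda\big(\Delta_vf_1,\dots,\Delta_vf_{m-1},
e(-\phi^\square\,\cdot\,),1,\dots,1\big)\big|,
\end{align*}
where $F(\cdot,t)$ and $g_t$ are replaced by $\Delta_vF(\cdot,t)$ and
$\Delta_vg_t$. By $S(m-1)$, there is a set of pairs $(u^0,u^1)$ of
measure at least $\delta^{O(1)}$ on which $u^1\in\Omega$ and
$|\phi^\square|\leq\delta^{-O(1)}$. By pigeonholing we fix the integer
$\phi^\square$, and then $u^0$. We find that
$\phi=\phi_1+\dots+\phi_s$ on a subset of $\Omega$ of measure at least
$\delta^{O(1)}$, where $\phi_i:\T^s\to\Z$ is independent of $u_i$.
Finally, \eqref{eq:large} and~\eqref{eq:box2} give
\begin{align*}
\delta^{O(1)}
&\leq\int_{\T^s}\Big|\wh{\Delta_uD'}\Big(\sum_i\phi_i(u)\Big)\Big|^2\dd u\\
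&=\int_\T\int_\T\int_{\T^s}\Delta_u\Delta_wD'(z)
\prod_{i=1}^se(-\phi_i(u)w)\dd u\dd z\dd w\\
&\leq\int_\T\|\Delta_wD'\|_{U^s}\dd w\leq\|D'\|_{U^{s+1}}^2.\qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
We first deduce $S(m)$ from $S(m-1)$. Suppose that
$|\int f_mD|\geq\delta$. Let $\kappa$ be a real symmetric measure of total
variation $1$ such that $D'=D*\kappa$ satisfies $\|D'\|_2\geq\delta/4$.
Then
\begin{align*}
\|D'\|_2^2=\Lambda(f_1,\dots,f_{m-1},\overline{D'}*\kappa,f_{m+1},\dots,f_k).
\end{align*}
By Proposition~\ref{prop:gowers} and the triangle inequality for
$U^{k+1}$, we have $\|D'\|_{U^{k+1}}\geq\delta^{O(1)}$. Repeated use of
Proposition~\ref{prop:lower} gives $\|D'\|_{U^2}\geq\delta^{O(1)}$. So
there is $\xi\in\Z$ with
$|\wh\kappa(\xi)\wh D(\xi)|\geq\delta^{O(1)}$. Now $\wh D(\xi)$ is the
value of $\Lambda$ when $f_m$ is replaced by $e(-\xi\,\cdot\,)$.
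Hence $S(m-1)$ yields a constant $C$, independent of $\kappa$, such that
\begin{align}
\label{eq:conclusion}
\|f_j\|_*\geq\delta^C\quad(j\neq m),\qquad
|\xi|\leq\delta^{-C},\qquad|\wh\kappa(\xi)|\geq\delta^C.
\end{align}
Taking $\kappa$ to be the Dirac mass at $0$ proves $S(m)$ for $j\neq m$.

For $j=m$, let $R=\lceil\delta^{-2C}\rceil$, and let $\Phi_R$ be the
Fej\'er kernel, with $\wh{\Phi_R}(\xi)=(1-|\xi|/R)^+$. Suppose that
$\|f_m\|_*\leq\delta/4R^2$. Then $\|f_m*\Phi_R\|_\infty\leq\delta/2$.
Let $\kappa$ be half the difference between the Dirac mass and
$\Phi_R\dd x$. We have $|\int f_m\,(D*\kappa)|\geq\delta/4$, so
\eqref{eq:conclusion} applies. This is impossible, because
$|\wh\kappa(\xi)|\leq|\xi|/2R$. Therefore $\|f_m\|_*>\delta/4R^2$, and
$S(m)$ holds.

By Proposition~\ref{prop:base} and induction, $S(k)$ holds. Apply it with
$F$ chosen so that $F\calA=|\calA|$, and with $\delta=\frac12\Lambda$.
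\end{proof}

\section{Sublevel set estimates}
\label{sec:sublevel}

We use the following consequence of the Remez inequality. If a real
polynomial $P$ of degree at most $d$ has a coefficient of modulus at
least $M$, then
\begin{align}
\label{eq:remez}
|\{t\in[0,1]:|P(t)|\leq R\}|\lesssim_d(R/M)^{1/d}.
\end{align}

\begin{proof}[Proof of Proposition~\ref{prop:nondeg}]
The bounds $\gamma_j-\gamma_{j+1}\gtrsim1$ on $T_k$ for $j\leq k$ follow
from $N_{j+1}\geq2N_j$ or $a_{j+1}\leq a_j/2$. For (a), it suffices to
cover the set in~\eqref{eq:sublevel} by $O(1)$ intervals of length
$O(|\xi|^{-c})$, where $c>0$ is independent of $\gamma_{k+1}$.

In the projective case, the polynomial
\begin{align*}
P(t)=4\Big(\sum_{j\leq k}\xi_j\gamma_j(t)+\zeta\gamma_{k+1}(t)\Big)
\prod_{i\leq k+1}(1+a_it)
\end{align*}
has degree at most $k$. For $j\leq k$ we have
\begin{align*}
|P(-1/a_j)|=|\xi_j|a_j\prod_{i\neq j}|1-a_i/a_j|\gtrsim|\xi_j|,
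\end{align*}
so $P$ has a coefficient of modulus $\gtrsim|\xi|$. Our set lies in
$\{|P|\leq2^{k+3}|\xi|^{1/2}\}$, which is a union of $O(1)$ intervals,
and~\eqref{eq:remez} applies.

In the monomial case, let $N=N_{k+1}$ and $R=4|\xi|^{1/2}$, and let
$\zeta$ be constant for the moment. Put
\begin{align*}
q(t)=\sum_{j\leq k}\xi_jt^{N_j}+\zeta t^N,\qquad
p(t)=q(t)-\frac tNq'(t)=\sum_{j\leq k}\xi_j\Big(1-\frac{N_j}N\Big)t^{N_j}.
\end{align*}
The polynomial $p$ is independent of $\zeta$, has degree at most $N_k$,
and has a coefficient of modulus at least $|\xi|/2$. By Descartes' rule
of signs, $q\pm R$ and $q'$ have at most $k+1$ positive zeros each. Thus
$\{|q|\leq R\}\cap T_k$ is a union of $O(1)$ intervals. If $[a,b]$ is one
of them, integration by parts gives $|\int_a^tp|\leq4R$ for $t\in[a,b]$.
Applying~\eqref{eq:remez} to this primitive of $p$, we find that
$b-a\lesssim|\xi|^{-1/(2N_k+2)}$. This proves (a).

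For (b), the set where $|p|\leq2|\xi|^{1/4}R$ has length
$O(|\xi|^{-1/(4N_k)})$ by~\eqref{eq:remez}. Outside it, $|q|\leq R$
implies $|q'|\geq N|\xi|^{1/4}R$. Since $q$ has $O(1)$ intervals of
monotonicity, each cell contributes a further length
$O(N^{-1}|\xi|^{-1/4})$, whatever the value of $\zeta$ on that cell.
There are $O(N)$ cells.
\end{proof}

\section{The configuration density}
\label{sec:density}

We now construct $Z_k$ and collect the properties of the class $\calM$
that will be needed.

\begin{proof}[Proof of Proposition~\ref{prop:density}]
Put $X=Z_k^{l_1,\dots,l_k}-Z_k^l$. By telescoping, $X$ is a sum of $k$
terms $\calA(f_1,\dots,f_k;1)$. In each of them all $f_j$ are bounded by
$L(3l)$, and one $f_j$ satisfies $\E_lf_j=0$. Since $g=1$, the choice of
$\gamma_{k+1}$ is irrelevant. Propositions~\ref{prop:smooth}
and~\ref{prop:nondeg} and the bound~\eqref{eq:cancel} give
\begin{align*}
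\int_{T_k}\int_\T|X|\dd x\dd t\lesssim L(3l)^k2^{-\sigma l}.
\end{align*}
By~\eqref{eq:lip}, $X$ varies by $O(L(3l)^k2^{-l})$ as $x$ ranges over an
interval of generation $4l$. Since $\mu_{4l}\leq L(4l)$, we obtain
\begin{align*}
\|X\|_{(k)}\lesssim L(4l)^{k+1}2^{-\sigma l}\lesssim2^{-\sigma l/2}.
\end{align*}
In particular this bounds $\|Z_k^{l+1}-Z_k^l\|_{(k)}$. Summing in $l$
proves both assertions.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:start}]
Choose $l$ such that $\|Z_k-Z_k^l\|_{(k)}\leq\eps/2$ for all
$\mu\in\calM$, and let $\theta\in(0,\frac13)$ be small. By Frostman's
lemma for general gauges~\cite[Section~II]{Carleson}, $E$ supports a
non-zero measure $\lambda$ with $\lambda(I)\lesssim_hh(|I|)$ for all
dyadic intervals $I\subset\R$ of length at most $1$. For $m\geq1$, the
supremum of $2^pe^{-\psi(p)}\lambda(I)$ over intervals $I$ of generation
$p\geq m$ is then positive and finite. Choose $I$ attaining it up to a
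factor $1+\theta/2$. Let $\mu$ be the normalized restriction of $\lambda$
to $I$, rescaled to $[0,1)$. By the concavity of $\psi$,
\begin{align*}
\mu_n\leq(1+\tfrac\theta2)e^{\psi(p+n)-\psi(p)}
\leq(1+\tfrac\theta2)\min\big(e^{\psi(n)},e^{n\psi(m)/m}\big).
\end{align*}
So $\mu\in\calM$, and $\mu_l\leq1+\theta$ if $m$ is large. Consequently
$\mu([0,\frac12))\geq\frac13$ and $\int_\T|\mu_l-1|\leq2\theta$. As
$\gamma_1,\dots,\gamma_k\gtrsim1$ on $T_k$, it follows that
$|Z_k^l-1|\lesssim\theta$ everywhere. We take $\theta$ small enough.
\end{proof}

Although $\mu_n$ may be unbounded as $n\to\infty$, it grows very slowly
after most generations. For $\delta>0$, define
\begin{align*}
G_n=\{x\in[0,1):\mu_{n+i}(x)\leq2^{\delta i}\mu_n(x)
\text{ for all }i\geq1\}.
\end{align*}

\begin{proposition}
\label{prop:flat}
For fixed $\delta>0$, we have $\sum_{n=0}^M\mu(G_n^c)=o(M)$ as
$M\to\infty$, uniformly in $\mu\in\calM$.
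\end{proposition}

\begin{proof}
Suppose first that the inequality defining $G_n$ fails for some
$i>M\geq n$. For large $M$ we have
$\mu_{n+i}\leq L(2i)\leq2^{\delta i/2}$, so $\mu_n(x)<2^{-\delta M/2}$.
These points have $\mu$-measure at most $2^{-\delta M/2}$ for each $n$.

To treat $i\leq M$, put $b_n=\log^+(\mu_{n+1}/\mu_n)$. By the discrete
Hardy--Littlewood maximal inequality, the number of $n\leq M$ for which
the inequality fails at $x$ for some $i\leq M$ is
$O(\delta^{-1}\sum_{n<2M}b_n(x))$. If the two halves of a dyadic interval
$I$ have masses $\frac12(1\pm u_I)\mu(I)$, with $u_I\in[0,1]$, then
summing over $I$ of generation $n$ gives
\begin{align*}
\int b_n\dd\mu\leq\sum_I\mu(I)u_I,\qquad
\int\log\frac{\mu_{n+1}}{\mu_n}\dd\mu\geq\frac12\sum_I\mu(I)u_I^2.
\end{align*}
By Cauchy--Schwarz and telescoping,
\begin{align*}
\sum_{n<2M}\int b_n\dd\mu
\leq\Big(4M\int\log\mu_{2M}\dd\mu\Big)^{1/2}
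\leq\big(4M\log L(2M)\big)^{1/2}=o(M).\qquad\qedhere
\end{align*}
\end{proof}

\section{Adding a point to the configuration}
\label{sec:step}

The goal of this section is Proposition~\ref{prop:step}. The difficulty
is that the new point lives at a scale where the density of $\mu$ is far
too large for a direct application of Proposition~\ref{prop:smooth}. We
therefore normalize $\mu$ locally, and rearrange the normalized pieces.

Write $\gamma=\gamma_{k+1}$ and $N=N_{k+1}$. We choose an integer
$w\geq2$, an integer $l_0\geq w$, a number $0<\delta\leq\sigma/20$ and
the exponent $N$, in this order. Put
\begin{align}
\label{eq:n}
n=n(t)=\lfloor\log_2(1/\gamma(t))\rfloor-w,\qquad
2^{-n-w-1}<\gamma\leq2^{-n-w}.
\end{align}
Thus $n$ is constant on the cells of Proposition~\ref{prop:nondeg}(b),
and $n\geq0$ for large $N$. For $I$ of generation $n$, let $I^\circ$ be
$I$ without its last two subintervals of generation $n+w$. The points of
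these sets $I^\circ$ are called \emph{inner}. If $x\in I^\circ$, then
$x+y\gamma\in I$ for all $y\in[1,2]$. Let
\begin{align*}
S=\{(x,t)\in[0,1)\times T_k:x\in G_{n(t)}\text{ and $x$ is inner}\}.
\end{align*}

On each cell, let $\lambda$ be the restriction of $\mu$ to $G_n$, and
define $g_i=\lambda_{n+i}/\mu_n$, with $0/0=0$. An interval of generation
$n+i$ either meets $G_n$ or has $\lambda$-measure zero. Hence
\begin{align}
\label{eq:g}
0\leq g_i\leq2^{\delta i},\qquad\E_{n+i}\,g_{i'}=g_i\quad(i'\geq i).
\end{align}
Finally, set
\begin{align*}
W_l(x,y,t)=\prod_{j=1}^k\mu_l(x+y\gamma_j),\qquad
Y^l(x,t)=\int_1^2W_l\;g_{2l}(x+y\gamma)\dd y.
\end{align*}

\begin{proposition}
\label{prop:tail}
For $l\geq w$, we have
\begin{align*}
\iint_S|Y^{l+1}-Y^l|\dd\mu\dd t\lesssim2^w2^{-\sigma l/2},
\end{align*}
uniformly in $w$, $\delta$ and $N$.
\end{proposition}

\begin{proof}
Put $B=L(2l)^k2^{2\delta l}$. We write $Y^{l+1}-Y^l=X_0+X$, where
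\begin{align*}
X_0=\int_1^2W_{l+1}\,(g_{2l+2}-g_{2l})(x+y\gamma)\dd y,\qquad
X=\int_1^2(W_{l+1}-W_l)\,g_{2l}(x+y\gamma)\dd y.
\end{align*}
As a function of $y$, $W_{l+1}$ is a step function with $O(2^l)$ pieces.
By~\eqref{eq:cancel}, \eqref{eq:n} and~\eqref{eq:g},
\begin{align*}
|X_0|\lesssim B2^l2^{-n-2l}\gamma^{-1}\lesssim2^wB2^{-l}.
\end{align*}

We turn to $X$, and work for now on a fixed cell. By~\eqref{eq:lip}, $X$
has Lipschitz constant $O(B2^{n+2l})$ in $x$. So it varies by
$O(B2^{-l})$ on intervals of generation $n+3l$. Each $I^\circ$ is a union
of such intervals, and $\lambda_{n+3l}\leq2^{3\delta l}\mu_n$. Summing
over $I$ of generation $n$, we get
\begin{align}
\label{eq:local}
\int_{x\text{ inner}}|X|\dd\lambda
\leq2^{3\delta l}\sum_I\mu(I)\,2^n\int_{I^\circ}|X|\dd x+O(B2^{-l}).
\end{align}

Let $p=\min(n,2l)$. For each $I$ of generation $n$, let $J$ be its
ancestor of generation $p$. Choose at random an interval
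$I^\sharp\subset J$ of generation $n$, taking each $I'$ with probability
$\mu(I')/\mu(J)$. If $\mu(J)=0$, take $I^\sharp=I$. Let $g^\sharp$ be the
function whose restriction to each $I$ is the translate of
$g_{2l}|_{I^\sharp}$. Let $X^\sharp$ be defined like $X$, with $g^\sharp$
in place of $g_{2l}$.

Suppose that $x\in I^\circ$, and let $x^\sharp$ be the corresponding point
of $I^\sharp$. Then $g^\sharp(x+y\gamma)=g_{2l}(x^\sharp+y\gamma)$ for all
$y\in[1,2]$. Also $|x-x^\sharp|\leq2^{-2l}$, since $x^\sharp=x$ when
$p=n$. Applying~\eqref{eq:lip} to the factors of $W_l$ and $W_{l+1}$, we
find that
\begin{align*}
|X^\sharp(x,t)-X(x^\sharp,t)|\lesssim B2^{-l}.
\end{align*}
Write $\mathbf{E}$ for expectation over the random choices. As each $J$
contains $2^{n-p}$ intervals $I$, we have
\begin{align*}
\sum_{I\subset J}\mu(I)\,2^n\int_{I^\circ}|X|\dd x
&=\mu(J)\,2^p\sum_{I\subset J}\mathbf{E}\int_{(I^\sharp)^\circ}|X|\dd x\\
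&\leq L(2l)\,\mathbf{E}\int_J|X^\sharp|\dd x+O\big(\mu(J)B2^{-l}\big).
\end{align*}
We make these choices on every cell, sum over $J$, insert the result
in~\eqref{eq:local}, and integrate in $t$. This gives
\begin{align*}
\iint_S|X|\dd\mu\dd t\lesssim2^{3\delta l}
\Big(L(2l)\,\mathbf{E}\int_{T_k}\int_\T|X^\sharp|\dd x\dd t+B2^{-l}\Big).
\end{align*}

For each outcome, $g^\sharp$ depends only on the cell of $t$ and is
bounded by $2^{2\delta l}$. Moreover $X^\sharp$ is a sum of $k$ terms
$\calA(f_1,\dots,f_k;g^\sharp)$, in which all $f_j$ are bounded by
$L(2l)$ and one of them is $\mu_{l+1}-\mu_l$. By
Propositions~\ref{prop:smooth} and~\ref{prop:nondeg}(b), the last double
integral is $O(B2^{-\sigma l})$. Altogether, the quantity to be estimated
is $O(2^wL(2l)^{k+1}2^{(5\delta-\sigma)l})$, and $5\delta\leq\sigma/4$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:step}]
Choose $w$ with $2^{1-w/2}\leq\eta$. By~\eqref{eq:g}, the points of $G_n$
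that are not inner have $\mu$-measure at most
$2^{\delta w}2^{1-w}\leq\eta$. Next, by Propositions~\ref{prop:density}
and~\ref{prop:tail}, choose $l_0$ so that
\begin{align}
\label{eq:errors}
\|Z_k-Z_k^{l_0}\|_{(k)}\leq\eta^2/3,\qquad
\sum_{l\geq l_0}\iint_S|Y^{l+1}-Y^l|\dd\mu\dd t\leq\eta^2/3.
\end{align}
In particular $Y=\lim Y^l$ exists almost everywhere on $S$.

We now compare $Y^{l_0}$ with $Z_k^{l_0}$. Put $\theta=2^{2\delta l_0}-1$,
so that $|1-g_{2l_0}|\leq2\theta+1-g_{2l_0}$. If $\mu(I)>0$ and
$x\in I^\circ$, then
\begin{align*}
|Y^{l_0}-Z_k^{l_0}|\leq\frac{L(l_0)^k}{\gamma}\int_I|1-g_{2l_0}|\dd x
\leq2^{w+1}L(l_0)^k\Big(2\theta+1-\frac{\lambda(I)}{\mu(I)}\Big).
\end{align*}
Therefore
\begin{align}
\label{eq:head}
\iint_S|Y^{l_0}-Z_k^{l_0}|\dd\mu\dd t\leq2^{w+1}L(l_0)^k(2\theta+\beta),
\qquad\beta=\int_{T_k}\mu(G_{n(t)}^c)\dd t.
\end{align}
We have $n(t)=O(N)$ on $T_k$, and each cell has length at most $1/N$.
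By Proposition~\ref{prop:flat}, $\beta\to0$ as $N\to\infty$ for fixed
$\delta$, uniformly in $\mu$. Choose $\delta$ small, and then $N$ large,
so that $\beta\leq\eta$ and~\eqref{eq:head} is at most $\eta^2/3$. The
complement of $S$ then has measure at most $2\eta$.
By~\eqref{eq:errors} and Markov's inequality, $Y\geq Z_k-\eta$ on $S$
outside a set of measure $\eta$.

It remains to return to $Z_{k+1}$. For inner $x$ we have
$\mu_n(x+y\gamma)=\mu_n(x)$. Since $\lambda\leq\mu$, it follows that
\begin{align*}
\mu_n(x)\,Y^l=\int_1^2W_l\,\lambda_{n+2l}(x+y\gamma)\dd y
\leq Z_{k+1}^{l,\dots,l,\,n+2l}.
\end{align*}
On each cell, the right-hand side tends to $Z_{k+1}$ almost everywhere as
$l\to\infty$, by Proposition~\ref{prop:density} for $k+1$ points. Thus
$Z_{k+1}\geq\mu_nY$ almost everywhere on $S$. Finally,
$\mu\{\mu_n<\eta\}\leq\eta$ for every $n$. So $Z_{k+1}\geq\eta(Z_k-\eta)$
outside a set of measure at most $4\eta$.
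\end{proof}

\section{Revisiting sets of positive measure}
\label{sec:measure}

When $\mu$ is replaced by a bounded function, the scale of the new point
no longer has to be averaged over. This allows $t$ to be drawn from a
measure of arbitrarily small dimension, and it also covers the projective
case. For $f:\T\to[0,1]$, we now write
\begin{align*}
Z_k(x,t)=\int_1^2\prod_{j=1}^kf\big(x+y\gamma_j(t)\big)\dd y,\qquad
\mathcal{B}=\Big\{x\in\T:\inf_n\E_nf(x)<\tfrac34\Big\}.
\end{align*}

\begin{proposition}
\label{prop:step2}
In either case, there is an integer $w=w_k$, depending only on
$\gamma_1,\dots,\gamma_k$, such that the following holds whenever
$N_{k+1}$ is large enough, or $a_{k+1}$ is small enough, in terms of
$\gamma_1,\dots,\gamma_k$. Let $\nu$ be as in
Proposition~\ref{prop:nondeg}(a), and define $n=n_k(t)$
by~\eqref{eq:n} with $\gamma=\gamma_{k+1}$. For every $f:\T\to[0,1]$, the set
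\begin{align*}
\{(x,t):x\notin\mathcal{B},\ Z_k\geq4^{-k},\ Z_{k+1}<4^{-k-1}\}
\end{align*}
has $\dd x\dd\nu$-measure at most
$2^{-k}+16\int\|\E_{n+2w}f-\E_nf\|_2^2\dd\nu(t)$.
\end{proposition}

\begin{proof}
Let $\eta=8^{-k}/41$, and put $W=\prod_{j\leq k}\E_lf(x+y\gamma_j)$.
By Propositions~\ref{prop:smooth} and~\ref{prop:nondeg}(a), applied with
$g=1$ and with $g=f$, we can choose $l$ independently of $\gamma$, $\nu$
and $f$ so that
\begin{align*}
\Big\|Z_k-\int_1^2W\dd y\Big\|_1\leq\eta,\qquad
\Big\|Z_{k+1}-\int_1^2Wf(x+y\gamma)\dd y\Big\|_1\leq\eta
\end{align*}
in $L^1(\dd x\dd\nu)$. Since $W$ has $O(2^l)$ jumps in $y$,
\eqref{eq:cancel} shows that replacing $f$ by $\E_{n+2w}f$ in the second
integral costs $O(2^{l-w})$. Choose $w$ so that this cost and $2^{1-w}$
are at most $\eta$. Let $V(x,y,t)=W(x^-,y,t)$, where $x^-$ is the left
endpoint of the interval $I$ of generation $n$ containing $x$.
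By~\eqref{eq:lip}, replacing $W$ by $V$ costs $O(2^{l-n})$, which is at
most $\eta$ once $\gamma$ is small enough on $T_k$.

Put $v=\int_1^2V\dd y$ and $d=\E_{n+2w}f-\E_nf$. Recall the inner points
of Section~\ref{sec:step}. By Markov's inequality, outside a set of
measure $41\cdot4^k\eta=2^{-k}$ the point $x$ is inner, and
\begin{align*}
v\geq Z_k-\frac{4^{-k}}8,\qquad
Z_{k+1}\geq v\,\big(\E_nf(x)+R\big)-\frac{4^{-k}}8.
\end{align*}
Here $R=v^{-1}\int_1^2V\,d(x+y\gamma)\dd y$, with $R=0$ if $v=0$.
The weight $V/v$ does not depend on $x\in I$, so Jensen's inequality gives
$\int_{I^\circ}R^2\dd x\leq\int_Id^2\dd x$. For each $t$, the inner points
with $|R|>\frac14$ therefore have measure at most $16\|d\|_2^2$. At the
remaining points, if $x\notin\mathcal{B}$ and $Z_k\geq4^{-k}$, then
$Z_{k+1}\geq(\frac7{16}-\frac18)4^{-k}\geq4^{-k-1}$.
\end{proof}

We choose the $\gamma_k$ successively so that
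Proposition~\ref{prop:step2} holds, and so that
\begin{align}
\label{eq:windows}
n_k(t)\geq n_{k-1}(t)+2w_{k-1}\qquad(t\in T_k,\ k\geq2).
\end{align}
This only requires each $N_{k+1}$ to be large, or each $a_{k+1}$ to be
small, in terms of the preceding choices.

\begin{proposition}
\label{prop:exceptional}
With these choices, let $E\subset\R$ be compact and of positive measure.
Let $\mathcal{N}$ be the set of $t\in\bigcup_kT_k$ for which there are no
$x\in\R$, $y>0$ with $x+y\gamma_j(t)\in E$ for all $j$. Then
$\dim_\calH\mathcal{N}=0$.
\end{proposition}

\begin{proof}
The complement of $\mathcal{N}$ is a projection of a $\sigma$-compact set,
so $\mathcal{N}$ is Borel. Suppose that it has positive dimension. By
Frostman's lemma~\cite[Theorem~8.8]{Mattila}, there are $k_0\geq10$ and a
probability measure $\nu$ on $\mathcal{N}\cap T_{k_0}$ such that
$\nu(J)\leq k|J|^{1/k}$ for all intervals $J$ and all $k\geq k_0$.
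The set $\mathcal{N}$ is unchanged when an increasing affine map is
applied to $E$. So we may assume that $|[0,1)\smallsetminus E|\leq\eps$,
with $\eps>0$ as small as we please. Let $f$ be the indicator of
$E\cap[0,1)$.

By the maximal inequality, $|\mathcal{B}|\leq4\eps$. The mean of
$1-Z_{k_0}$ is at most $k_0\eps$, so $Z_{k_0}\geq4^{-k_0}$ outside a set
of measure $2k_0\eps$. By~\eqref{eq:windows} and the orthogonality of
martingale differences, we have for every $t\in T_{k_0}$
\begin{align*}
\sum_{k\geq k_0}\|\E_{n_k+2w_k}f-\E_{n_k}f\|_2^2\leq\|1-f\|_2^2\leq\eps.
\end{align*}
Proposition~\ref{prop:step2} now shows that $Z_k\geq4^{-k}$ for all
$k\geq k_0$, outside a set of measure $2^{1-k_0}+(2k_0+20)\eps$. This is
less than $\frac12$ for small $\eps$. Hence there are $x\in[0,\frac12)$
and $t\in\mathcal{N}$ at which all $Z_k$ are positive. The nested compact
sets $\{y\in[1,2]:x+y\gamma_j(t)\in E\text{ for }j\leq k\}$ are then
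non-empty, and a common point contradicts $t\in\mathcal{N}$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:measure} and~\ref{thm:mobius}]
We may replace $E$ by a compact subset of positive measure.
Theorem~\ref{thm:measure} is then the monomial case of
Proposition~\ref{prop:exceptional}.

For Theorem~\ref{thm:mobius}, the given infinite set accumulates at a
point of $\R\cup\{\infty\}$. So some M\"obius map $g_0$ sends infinitely
many of its points to a sequence in $(0,1]$ tending to $0$. Choose the
$a_j$ from this sequence, and let $A=\{g_0^{-1}(a_j):j\geq1\}$.
By Proposition~\ref{prop:exceptional}, there are $t\in[0,1]$, $x\in\R$
and $y>0$ such that the M\"obius map $a\mapsto x+ya/(4+4ta)$ sends every
$a_j$ into $E$. We compose this map with $g_0$.
\end{proof}

\appendix

\section{A set of full dimension without configurations}
\label{sec:avoid}

We show here that the exponents in Theorem~\ref{thm:fractal} cannot be
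chosen independently of the gauge.

\begin{proposition}
For every increasing sequence of positive integers $(N_j)$, there is a
compact set $E\subset\R$ of Hausdorff dimension one containing no similar
copy of $\{t^{N_j}:j\geq1\}$, for any $t\in(0,1)$.
\end{proposition}

\begin{proof}
Choose intervals $[\alpha_i,\beta_i]\subset(0,\infty)$ with
$\beta_i/\alpha_i\to1$, such that every positive number lies in
infinitely many of them. Choose terms $M_i$ of the sequence $(N_j)$
growing so quickly that the integers
\begin{align*}
u_i=\lfloor\alpha_iM_i\rfloor-i,\qquad v_i=\lceil\beta_iM_i\rceil+i
\end{align*}
satisfy $0<u_i<v_i<u_{i+1}$, $v_i/u_i\to1$ and $v_i/u_{i+1}\to0$. Let $E$
consist of the sums $\sum_{n\geq1}\eps_n2^{-n}$ with $\eps_n\in\{0,1\}$,
where $\eps_n=0$ whenever $u_i<n\leq v_i$ for some $i$. The constrained
positions have density zero, so $\dim_\calH E=1$ by the mass distribution
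principle. Two points of $E$ are at distance at most $2^{-v_i}$ if their
first $u_i$ digits agree, and at least $2^{-u_i-1}$ otherwise.

Suppose that $x+yt^{N_j}\in E$ for all $j$, with $y\neq0$. Then $x\in E$,
since $E$ is closed. For infinitely many $i$ we have
$\log_2(1/t)\in[\alpha_i,\beta_i]$, and hence
\begin{align*}
|y|\,2^{i-v_i}\leq|y|\,t^{M_i}\leq|y|\,2^{-i-u_i}.
\end{align*}
For large $i$, this distance between two points of $E$ lies strictly
between $2^{-v_i}$ and $2^{-u_i-1}$, a contradiction.
\end{proof}

\end{document}
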